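\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\s}{\mathrm{s}}
\newcommand{\hansen}{\mathrm{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dm}{\diamond}
\DeclareMathOperator{\tprism}{tp}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Face numbers of twisted prisms]{Face numbers of Hansen polytopes and of twisted prisms over anti-blocking polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kalai's $3^d$-conjecture for the twisted prism of every anti-blocking polytope. In particular it holds for the Hansen polytopes of all graphs, perfect or not; Freij, Henze, Schmitt and Ziegler had established it for split graphs. The number of faces in excess of $3^d$ is a sum of nonnegative terms, one for each coordinate subspace. It vanishes only for the Hansen polytopes of threshold graphs, and it is at least $16$ for every other graph.
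\end{abstract}

\maketitle

\section{Introduction}

A polytope $P$ with $P=-P$ is called \emph{centrally symmetric}. The $d$-cube is an example with $3^d$ nonempty faces, and so is every Hanner polytope, that is, every polytope built from symmetric segments by products and polarity. Kalai \cite{Kal} conjectured in 1989 that no example has fewer.

\begin{conjecture*}[$3^d$-conjecture]
The number $\s(P)$ of nonempty faces of a centrally symmetric $d$-polytope $P$ satisfies $\s(P)\ge 3^d$.
\end{conjecture*}

This is known for simplicial and simple polytopes \cite{Sta} and for $d\le4$ \cite{SWZ}. Freij, Henze, Schmitt and Ziegler \cite{FHSZ} proved it for the Hansen polytopes of split graphs, some of which have only $3^d+16$ faces. Chambers and Portnoy \cite{CP} and Sanyal and Winter \cite{SW} proved it for unconditional polytopes, and \cite{SW} also covers locally anti-blocking polytopes with the origin in their interior. Recently Winter \cite{Win} derived Kalai's conjecture on flags from Mahler's conjecture, for which a proof has been announced in \cite{OAI}. That result does not give the bound on faces, and we do not use it.

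We prove the $3^d$-conjecture for the Hansen polytopes of \emph{all} graphs, and more generally for the twisted prisms of all anti-blocking polytopes. Our main result writes $\s(P)-3^d$ as a sum of nonnegative contributions of the coordinate restrictions, which for a graph are its induced subgraphs. This extends the main theorem of \cite{FHSZ} and determines the cases of equality. The polytopes in question need not be locally anti-blocking in any coordinates. The conjecture for arbitrary centrally symmetric polytopes is not settled here.

Section 2 introduces twisted prisms and certain faces of their bases, which we call cells. Section 3 studies sets of coordinates that carry few cells. In Section 4 we encode the faces of a twisted prism by pairs of cells, prove the main result, and identify the examples with fewest faces.

\smallskip

\emph{General assumptions.} Graphs are finite and simple. Coordinates are indexed by a finite set $V$ of \emph{nodes}. For $I\subseteq V$ we regard $\rr^I$ as a subspace of $\rr^V$ and write $x_I$ for the projection of $x$ to it. A point of $\rr^I$ is \emph{positive} if all its coordinates in $I$ are, and $x$ lies \emph{below} $x'$ if $0\le x\le x'$. We abbreviate $I\cup\{v\}$ and $I\setminus\{v\}$ to $I+v$ and $I-v$.

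\section{Twisted Prisms and Cells}

We begin with the polytopes whose faces will be counted.

\begin{definition}[Anti-blocking polytope, twisted prism]
A full-dimensional polytope $A\subseteq\rr^V_{\ge0}$ is \emph{anti-blocking} if it contains every point that lies below one of its points. Its \emph{twisted prism} is
\[
\tprism(A)=\conv\big((\{1\}\times A)\cup(\{-1\}\times(-A))\big),
\]
a centrally symmetric polytope of dimension $|V|+1$.
\end{definition}

The main example is $\stab(G)$, the convex hull of the incidence vectors of the stable sets of a graph $G$. Its twisted prism $\hansen(G)$ is the \emph{Hansen polytope} of $G$ \cite{Han}.

From now on $A$ is anti-blocking, with the coordinates scaled so that each has maximum $1$ on $A$. Its \emph{anti-blocker} is
\[
B=\{y\in\rr^V_{\ge0}: x\cdot y\le1\text{ for all }x\in A\}.
\]
By Fulkerson \cite{Ful}, $B$ is an anti-blocking polytope with anti-blocker $A$, and the restrictions $A_I=A\cap\rr^I$ and $B_I=B\cap\rr^I$ are anti-blockers of each other in $\rr^I$. Exchanging $A$ and $B$ will be called \emph{duality}.

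For distinct nodes we write $u\perp v$ if $e_u+e_v\in A$, and $u\sim v$ if $e_u+e_v\in B$. At most one of these holds. For $A=\stab(G)$ they mean ``nonadjacent'' and ``adjacent''.

\begin{definition}[Cell]
A \emph{cell} with \emph{core} $I\subseteq V$ is a pair $c=(F_c,F_c^\dm)$ with
\begin{align*}
F_c&=\{x\in A_I: x\cdot y=1\text{ for all }y\in F_c^\dm\},\\
F_c^\dm&=\{y\in B_I: x\cdot y=1\text{ for all }x\in F_c\},
\end{align*}
such that no coordinate in $I$ vanishes identically on $F_c$ or on $F_c^\dm$. The number of cells with core $I$ is $\kappa(I)$. A node $v\notin I$ is \emph{free} for $c$ if $x+\ve e_v\in A$ for some $x\in F_c$ and $\ve>0$. It is \emph{blocked} by $c$ if $y+\ve e_v\in B$ for some $y\in F_c^\dm$ and $\ve>0$.
\end{definition}

Duality preserves cells and exchanges ``free'' and ``blocked''. There are two cells with empty core, $(\{0\},\emptyset)$ and $(\emptyset,\{0\})$. Cells with the same core are ordered by $c\le c'$ if $F_c\subseteq F_{c'}$, or equivalently $F_c^\dm\supseteq F_{c'}^\dm$.

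For $I\ne\emptyset$, the sets $F_c$ are exactly the faces $\{x\in A_I:x\cdot y=1\}$ that contain a positive point and are cut out by a positive $y\in B_I$. Any $y$ in the relative interior of $F_c^\dm$ will do. Every outer normal of $A_I$ at such a face is nonnegative, so $F_c^\dm$ generates the normal cone. Therefore
\begin{equation}\label{dim}
\begin{gathered}
\dim F_c+\dim F_c^\dm=|I|-1,\\
\aff F_c^\dm=\{y\in\rr^I:x\cdot y=1\text{ for all }x\in F_c\},
\end{gathered}
\end{equation}
and dually.

The logarithmic maximization in the next proof is the device used by Sanyal and Winter \cite{SW} to find their special faces. The weighted form appears in \cite{CKLMS}.

\begin{lemma}\label{cells}
Let $I\subseteq V$.
\begin{enumerate}
\item[(i)] For a cell with core $I$, each $v\notin I$ is either free or blocked, and not both.
\item[(ii)] Every point of $A_I$ lies below a point of $F_c$ for some cell $c$ with core $I$, and dually. In particular $\kappa(I)\ge1$.
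\item[(iii)] The poset of cells with core $I$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear for $I=\emptyset$, so let $I\neq\emptyset$.

(i) If $v$ were both, we would have points of $A$ and $B$ with product greater than~$1$. Suppose $v$ is not free, and take $y$ in the relative interior of $F_c^\dm$. A vertex $z$ of $A$ with $z\cdot y=1$ has $z_I\in F_c$ and thus $z_v=0$. So $y+\ve e_v\in B$ for small $\ve$.

(ii) By compactness it suffices to treat a positive point $z\in A_I$. Let $x$ maximize the coordinate sum on $\{x\in A_I:x\ge z\}$. By linear programming duality, $x$ maximizes $\sum_i(1+\mu_i)x_i$ on all of $A_I$ for some $\mu\ge0$. So $x$ lies in some $F_c$.

(iii) Let $\Delta$ be the set of positive $w\in\rr^I$ with coordinate sum $1$. A positive $x\in A_I$ maximizes the strictly concave function $\sum_i w_i\log x_i$ if and only if $(w_i/x_i)_{i\in I}\in B_I$. So each $w\in\Delta$ has a unique factorization $w_i=x_iy_i$ with $(x,y)\in A_I\times B_I$. Let $\Delta_c$ consist of those $w$ for which $(x,y)\in F_c\times F_c^\dm$. These finitely many sets are nonempty and cover $\Delta$. They are closed in $\Delta$, because $F_c\times F_c^\dm$ is compact. If $w\in\Delta_c\cap\Delta_{c'}$, then the cell cut out by $y$ is an upper bound for $c$ and $c'$. Since $\Delta$ is connected, so is the poset.
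\end{proof}

\section{Node Sets with Few Cells}

The count in Section 4 is delicate only for sets that carry a single cell. We show that these have a lot of structure.

\begin{definition}[Rigid set]
A set $U\subseteq V$ is \emph{rigid} if $\kappa(U)=1$. Its cell is then denoted by $c_U=(F_U,F_U^\dm)$. Distinct nodes $u,v\in U$ are \emph{false twins} in $U$ if $x_u=x_v$ on $F_U$, and \emph{true twins} in $U$ if $y_u=y_v$ on $F_U^\dm$.
\end{definition}

Let $U$ be rigid, and hence nonempty. By Lemma \ref{cells}(ii), $A_U$ consists of the points below $F_U$, and $B_U$ of the points below $F_U^\dm$. A nonnegative point of $\aff F_U$ thus has product at most $1$ with all of $B_U$. This and its dual give
\begin{equation}\label{orthant}
F_U=\aff F_U\cap\rr^U_{\ge0},\qquad F_U^\dm=\aff F_U^\dm\cap\rr^U_{\ge0}.
\end{equation}

Suppose that $Z\subseteq U$ is exactly the set of coordinates that vanish identically on the possibly empty face $\{x\in F_U:x_Z=0\}$. Then this face is the first component of a cell with core $U\setminus Z$, which we call $c_U\setminus Z$. This cell blocks $Z$, since the points of $F_U$ are maximal in $A_U$. Dually, $\{y\in F_U^\dm:y_Z=0\}$ may define a cell $c_U/Z$ with core $U\setminus Z$, for which $Z$ is free. Whenever these cells are defined, a node outside $U$ satisfies
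\begin{equation}\label{mono}
\text{free for }c_U\setminus Z\ \Longrightarrow\ \text{free for }c_U\ \Longrightarrow\ \text{free for }c_U/Z'.
\end{equation}

\begin{lemma}\label{twins}
If $u,v$ are false twins in $U$, then $u\perp v$ and $c_U/u$ is defined. If they are true twins, then $u\sim v$ and $c_U\setminus u$ is defined. In both cases, exchanging $u$ and $v$ preserves the relations $\perp$ and $\sim$ on $U$.
\end{lemma}

\begin{proof}
By duality we consider only false twins. The exchange fixes $F_U$, so it preserves $A_U$ and $B_U$. A point of $F_U$ above $e_u$ is above $e_u+e_v$, so $u\perp v$. If $y\in F_U^\dm$ is positive, then $y+y_u(e_v-e_u)\in F_U^\dm$ by \eqref{dim} and \eqref{orthant}, and $u$ is the only zero coordinate of this point.
\end{proof}

\begin{definition}[Site]
A \emph{stable site} of a rigid set $U$ is a nonempty set $W\subseteq U$ of pairwise false twins such that $c_U\setminus W$ and all $c_U/w$ with $w\in W$ are defined. Dually, a \emph{clique site} is a nonempty set $W\subseteq U$ of pairwise true twins such that $c_U/W$ and all $c_U\setminus w$ with $w\in W$ are defined. For $|W|=1$ the two notions agree.
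\end{definition}

\begin{lemma}\label{site}
Every rigid set has a site.
\end{lemma}

\begin{proof}
The cone generated by $F_U$ is pointed, so it has at least $\dim F_U+1$ facets. By \eqref{orthant}, each facet has a nonempty \emph{zero set} of coordinates in $U$ that vanish on it. No coordinate in $U$ vanishes on the whole cone, so these zero sets are pairwise disjoint. Two coordinates in the same zero set are proportional on $F_U$. Both have maximum $1$ there, so they are false twins. The dual statements hold for $F_U^\dm$.

By \eqref{dim} the two cones together have at least $|U|+1$ facets. Hence some zero set $Z$ of the first meets some zero set $Z'$ of the second. The cells $c_U\setminus Z$ and $c_U/Z'$ are defined. By Lemma \ref{twins}, $Z$ is a stable site if $|Z|\ge2$, and $Z'$ is a clique site if $|Z'|\ge2$. Otherwise $Z=Z'$ is a site with one node.
\end{proof}

One more configuration will come up. It cannot occur for $A=\stab(G)$, and in general it forces additional cells.

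\begin{definition}[Defect]
A node $u\in L\subseteq V$ is a \emph{primal defect} of $L$ if $K=L-u$ is rigid and contains true twins $v,m$ such that $u\perp m$, and $u$ is free for $c_K$ but blocked by $c_K\setminus v$. \emph{Dual defects} are defined by duality.
\end{definition}

\begin{lemma}\label{defect}
If $L$ has $t\ge1$ defects, primal or dual, then $\kappa(L)\ge2+t/2$.
\end{lemma}

\begin{proof}
We first attach a cell $\varphi_u$ with core $L$ to each defect $u$. By duality let $u$ be primal, with $K,v,m$ as in the definition. For $x\in F_K$ let $h(x)=\max\{\tau:x+\tau e_u\in A\}$. This is the minimum of the affine functions $(1-x\cdot y)/y_u$, taken over the vertices $y$ of $B_L$ with $y_u>0$. All of them are nonnegative on $F_K$.

Choose $x^0\in F_K$ whose only zero coordinate is $v$, so that $h(x^0)=0$. By \eqref{orthant}, near $x^0$ the set $F_K$ agrees with the half-space $x_v\ge0$ of its affine hull. So each of our affine functions that vanishes at $x^0$ is a nonnegative multiple of $x_v$ on $\aff F_K$. Let $\theta x_v$ be the smallest, coming from the vertex $y^1$. Then $h=\theta x_v$ near $x^0$, and $\theta>0$ because $u$ is free for $c_K$. For $y^0$ in the relative interior of $F_K^\dm$, the positive point $(y^0+y^1)/2$ of $B_L$ cuts out a cell $\varphi_u$ with
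\begin{equation}\label{hulls}
\begin{aligned}
\aff F_{\varphi_u}&=\{x\in\rr^L: x_K\in\aff F_K,\ x_u=\theta x_v\},\\
\aff F^\dm_{\varphi_u}&=\{y\in\rr^L: y_K+\theta y_ue_v\in\aff F_K^\dm\}.
\end{aligned}
\end{equation}
The second line follows from the first by \eqref{dim}. As $v$ and $m$ are true twins, it gives
\begin{equation}\label{three}
y_m=y_v+\theta y_u\qquad\text{on }\aff F^\dm_{\varphi_u}.
\end{equation}
On the other hand, $v\sim m$ and $u\perp m$ imply, respectively:
\begin{itemize}
\item[(A)] No point of $A$ above $e_u+e_m$ satisfies $x_u=\theta x_v$.
\item[(B)] No point of $B$ above $e_u$ satisfies $y_m\ge\theta y_u$.
\end{itemize}
Together with Lemma \ref{cells}(ii), (A) shows that $\varphi_u$ is not a greatest cell with core $L$, and (B) shows that it is not a least one. So $\kappa(L)\ge3$ by Lemma \ref{cells}(iii). This settles $t=1$.

For $t\ge2$ we show that the cells of different defects are distinct and incomparable. Then connectedness gives $\kappa(L)\ge t+1\ge2+t/2$. Let $u'\ne u$ be a second defect, with data $K',v',m',\theta'$. Up to duality and renaming there are two cases to exclude.

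1) \emph{$u$ is primal and $\varphi_u\le\varphi_{u'}$.} Then the equation in \eqref{three} holds on $\aff F^\dm_{\varphi_{u'}}$. By \eqref{hulls} and its dual, every $y\in F_{K'}^\dm$ extends to a nonnegative point of this space: put $y_{u'}=0$ if $u'$ is primal, and $y_{u'}=\theta'y_{v'}$ if $u'$ is dual. For $u'\ne m$ we obtain $y_m\ge\theta y_u$ on $F_{K'}^\dm$, which contradicts (B). For $u'=m$ choose $y$ positive if $u'$ is primal, and with $v'$ as its only zero coordinate if $u'$ is dual. The extension has $y_m=0$ and at most one further zero coordinate, whereas \eqref{three} forces $y_u=y_v=0$.

2) \emph{$u$ is primal, $u'$ is dual and $\varphi_{u'}\le\varphi_u$.} Then $x_u=\theta x_v$ holds on $\aff F_{\varphi_{u'}}$, which contains $F_{K'}$. If $u'\ne m$, then $F_{K'}$ has a point above $e_u+e_m$, contrary to (A). So $u'=m$ and $u\perp u'$. The dual argument gives $u\sim u'$, a contradiction.
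\end{proof}

\section{Twisted Prisms of Anti-Blocking Polytopes}

This section contains our main result, Theorem \ref{main}. We first sort the faces of $\tprism(A)$ by the coordinates that are needed to cut them out.

\subsection{Encoding faces by pairs of cells.}

\begin{definition}[Matched pair]
Let $a,b$ be cells with disjoint cores $I,J$. They are \emph{matched} if every node of their \emph{gap} $V\setminus(I\cup J)$ is free for one of them and blocked by the other. The number of ordered matched pairs is $q(A)$.
\end{definition}

Note that $q(A)=q(B)$ and $q(A_\emptyset)=4$.

\begin{lemma}\label{faces}
We have $\s(\tprism(A))+1=\sum_{S\subseteq V}q(A_S)$.
\end{lemma}

\begin{proof}
An inequality $y_0x_0+y\cdot x\le\gamma$ is valid for $\tprism(A)$ if and only if $y\cdot x\le\alpha$ and $-y\cdot x\le\beta$ on $A$, where $\alpha=\gamma-y_0$ and $\beta=\gamma+y_0$. So the faces, including the empty one, correspond to the pairs
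\[
P^+=\{x\in A:y\cdot x=\alpha\},\qquad P^-=\{x\in A:-y\cdot x=\beta\}
\]
defined by such triples $(y,\alpha,\beta)$. To a set $S$ and a matched pair $(a,b)$ of $A_S$ with cores $I,J$ we assign
\begin{equation}\label{pair}
\begin{aligned}
P^+&=\{x\in A:x_I\in F_a,\ x_{S\setminus I}=0\},\\
P^-&=\{x\in A:x_J\in F_b,\ x_{S\setminus J}=0\}.
\end{aligned}
\end{equation}

\emph{This is a face.} Choose a positive $y^a\in\rr^I$ and $\alpha$ such that $y^a\cdot x\le\alpha$ cuts out $F_a$ from $A_I$, and similarly $y^b,\beta$. This is possible for empty cores too. Let $M_a$ and $M_b$ be the parts of the gap blocked by $a$ and by $b$, and put
\[
y=y^a-y^b+\ve\sum_{v\in M_a}e_v-\ve\sum_{v\in M_b}e_v.
\]
A vertex $z$ of $A$ with $z_I\in F_a$ vanishes on $M_a$, and every other vertex has $y^a\cdot z<\alpha$. The same holds for $b$. So for small $\ve>0$ the triple $(y,\alpha,\beta)$ defines \eqref{pair}.

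\emph{The assignment is injective.} Let $(y',\alpha',\beta')$ be any triple that defines \eqref{pair}. For $v\in I$, decreasing the coordinate $v$ of a positive point of $F_a$ leads out of $P^+$, so $y'_v>0$. For $v\in M_a$ there is an $x\in F_b$ with $x+\ve e_v\in A\setminus P^-$, so again $y_v'>0$. Likewise $y'_v<0$ on $J\cup M_b$. Thus $S$ is the smallest support of a defining vector. The face therefore determines $S$, $F_a=P^+\cap\rr^S$ and $F_b=P^-\cap\rr^S$.

\emph{The assignment is surjective.} Given a face, choose a triple for which the support $S$ of $y$ is minimal, and split $S=S^+\cup S^-$ by sign. Then $P^+\cap\rr^{S^+}=F_a$ and $P^-\cap\rr^{S^-}=F_b$ for cells $a,b$ with cores $I\subseteq S^+$ and $J\subseteq S^-$. Since $A$ is anti-blocking, \eqref{pair} holds. A node $v\in S^+\setminus I$ is blocked by $a$, because $y_v>0$. Suppose that $b$ blocks it too, and let $y'=y-y_ve_v$. Then $y'\cdot x\le\alpha$ still cuts out $P^+$. Moreover $-y'\cdot x=-y\cdot(x-x_ve_v)\le\beta$ on $A$, and equality implies $x_J\in F_b$ and hence $x_v=0$. So $P^-$ is unchanged as well, contrary to minimality. The same argument applies to $S^-\setminus J$, so $(a,b)$ is a matched pair of $A_S$.
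\end{proof}

\subsection{The number of nonempty faces of a twisted prism.}

\begin{definition}[Excess]
For $V\ne\emptyset$ let $\ex(A)=q(A)-3\cdot2^{|V|}$.
\end{definition}

\begin{theorem}\label{main}
Let $A\subseteq\rr^V$ be an anti-blocking polytope of dimension $d-1$. Then
\[
\s(\tprism(A))=3^d+\sum_{\emptyset\ne S\subseteq V}\ex(A_S),
\]
and every term of the sum is nonnegative. In particular, the $3^d$-conjecture holds for $\tprism(A)$, and thus for the Hansen polytope of every graph.
\end{theorem}

\begin{proof}
The identity follows from Lemma \ref{faces}, since $q(A_\emptyset)=4$ and $\sum_{S\subseteq V}3\cdot2^{|S|}=3^d$. Nonnegativity is the next lemma, applied to each $A_S$.
\end{proof}

\begin{lemma}\label{count}
If $|V|=n\ge1$, then $q(A)\ge3\cdot2^n$.
\end{lemma}

\begin{proof}
In this proof a \emph{pair} is an unordered matched pair. No cell is matched with itself, so we need $2^{n-1}+2^n$ pairs. Let $\rho$ be the number of rigid sets, and let $\delta$ be the total number of defects of all subsets of $V$. By Lemma \ref{defect} the number of pairs with empty gap is
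\[
\frac12\sum_{I\subseteq V}\kappa(I)\kappa(V\setminus I)\ \ge\ 2^{n-1}+\sum_{I\subseteq V}(\kappa(I)-1)\ \ge\ 2^{n-1}+(2^n-\rho)+\frac\delta2.
\]
It remains to find $\rho-\delta/2$ pairs with nonempty gap. We call such a pair \emph{pure} if one of its cells blocks the whole gap, and \emph{mixed} otherwise.

\smallskip
\emph{Step 1: Rigid sets claim pairs.} For every rigid $U$ fix a site $W_U$, using Lemma \ref{site}, and a cell $a_U$ with core $V\setminus U$. If $|W_U|\ge2$, we call $U$ \emph{settled} in the following two cases.
\begin{itemize}
\item $W_U$ is a stable site and is free for $a_U$. Then $U$ claims $\{a_U,c_U\setminus W_U\}$.
\item $W_U$ is a clique site and is blocked by $a_U$. Then $U$ claims $\{a_U,c_U/W_U\}$.
\end{itemize}
All other rigid sets are \emph{open}. An open set $U$ claims
\begin{itemize}
\item $\{a_U,c_U/w\}$ for each $w\in W_U$ blocked by $a_U$, if $W_U$ is a stable site;
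\item $\{a_U,c_U\setminus w\}$ for each $w\in W_U$ free for $a_U$, if $W_U$ is a clique site.
\end{itemize}
For $|W_U|=1$ both rules apply. Every rigid set claims at least one pair, and at most one with any given gap. All claimed pairs are pure, and the construction is invariant under duality.

A pure pair whose gap $M$ has at least two nodes has at most one claimant. If the nodes of $M$ are pairwise related by $\perp$, the only candidate is the union of $M$ and the core of the blocking cell. If they are pairwise related by $\sim$, it is the union of $M$ and the other core. Otherwise there is none. A pair with gap $\{m\}$ and cores $I,J$ can be claimed only by $I+m$ and $J+m$.

Let $\Gamma$ be the graph whose vertices are the open sets and whose edges are the pairs claimed by two different sets. A component of $\Gamma$ claims at least as many pairs as it has vertices, unless it is a tree that claims nothing but its edges. Such a tree will be called \emph{deficient}. It lacks exactly one pair, it has at least two vertices, and each of its leaves claims exactly one pair. We have to make up for the missing pairs.

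\smallskip
\emph{Step 2: Spare pairs.} Let $T$ be a deficient tree. A pair is \emph{parallel} to an edge of $T$ if it has the same cores as that edge but is different from it. Such a pair is unclaimed, because both possible claimants already claim the edge. Its cores determine $T$.

Consider an edge $\{a,b\}$ of $T$ with gap $\{m\}$, where $m$ is free for $a$. Let $I,J$ be the cores of $a,b$, so that the endpoints are $U=I+m$ and $K=J+m$. Then $W_U$ is a stable site, $W_K$ is a clique site, both contain $m$, and
\[
a=c_U/m=a_K,\qquad b=c_K\setminus m=a_U.
\]
We set
\[
a^-=c_U\setminus W_U,\qquad b^+=c_K/W_K,\qquad X=W_U-m,\qquad Y=W_K-m.
\]
Call the edge \emph{good} if all of $X$ is free for $b^+$ and all of $Y$ is blocked by $a^-$. In that case $\{a^-,b^+\}$ is a pure pair, whose gap $M=W_U\cup W_K$ is blocked by $a^-$.

This pair is unclaimed and determines $T$. Indeed, if $M=\{m\}$, then it is parallel to $\{a,b\}$. Let $|M|\ge2$. By Step 1 the only possible claimant is $U$ if $Y=\emptyset$, and $K$ if $X=\emptyset$, and there is none otherwise. But $U$ and $K$ are open, so they claim only pairs with one-node gaps. Now suppose that the same pair arises from data $U',K',m'$. Within $M$, the set $W_K$ consists of $m$ and the nodes $z\sim m$, while $W_U$ consists of $m$ and the nodes $z\perp m$. The same holds for the primed data. Hence $W_K=W_{K'}$ if $m=m'$ or $m\sim m'$, and $W_U=W_{U'}$ if $m\perp m'$. Adding the core of $b^+$ or of $a^-$ gives $K=K'$ or $U=U'$.

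So every deficient tree with a good edge or a parallel pair receives an unclaimed pure pair of its own.

\smallskip
\emph{Step 3: The remaining trees.} Let $T$ be a deficient tree with no good edge and no parallel pair. Take a leaf, and use the notation of Step 2 for its edge. Up to duality the leaf is $U$. Since $U$ claims no second pair, $X$ is free for $b=a_U$. By \eqref{mono} it is free for $c_K$ and for $b^+$.

The edge is not good, so we may choose $v\in Y$ that is free for $a^-$. By \eqref{mono}, $v$ is free for $a=a_K$. Hence $K$ claims $\{a,c_K\setminus v\}$, which must be an edge of $T$ joining $K$ to $I+v$. We have $X\ne\emptyset$, since otherwise $\{a^-,c_K\setminus v\}$ would be parallel to this edge. One of the following holds.
\begin{itemize}
\item All of $X$ is free for $c_K\setminus v$. Then $\{a^-,c_K\setminus v\}$ is a mixed pair with gap $X+v$.
\item Some $u\in X$ is blocked by $c_K\setminus v$. Then $u$ is a primal defect of $K+u$.
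\end{itemize}
We call this mixed pair, or one such defect, the \emph{ticket} of the leaf. The neighbor $K$ of the leaf is a \emph{host} of the ticket. For a leaf in the role of $K$ we make the dual construction.

The tree $T$ yields at least two different combinations of a ticket and a host. This is clear if two leaves have different neighbors. Otherwise $T$ is a star, say with center $K$ as above. Then $I+v$ is a leaf too, and its ticket differs from that of $U$. For if both are mixed pairs, then their gaps meet $K$ in $v$ and in a node other than $v$, respectively. If both are defects, then the first is blocked by $c_K\setminus v$, while the second is free for this cell because $I+v$ is a leaf.

\smallskip
\emph{Step 4: Counting hosts.} A defect $u$ of a set $L$ has only one possible host, namely $L-u$. We claim that a mixed pair has at most two. In the construction displayed in Step 3, the host is the core of one of the two cells together with the part of the gap that this cell blocks. This leaves two possibilities, and the same is true for the dual construction. So it suffices to show that no mixed pair arises from both.

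Suppose that
\[
\{c_U\setminus W_U,\ c_K\setminus v\}=\{c_{K'}/W_{K'},\ c_{U'}/u'\},
\]
with gap $X+v=Y'+u'$. Let $I_0$ and $J_0$ be the cores of $c_U\setminus W_U$ and $c_K\setminus v$. Then $m\in J_0$, and $m'$ lies in the core of $c_{U'}/u'$. We apply Lemma \ref{twins} in two cases.

1) Let $c_{K'}/W_{K'}=c_K\setminus v$. Then $Y'=X$, $m'\in I_0\subseteq U$ and $m\in J_0\subseteq K'$. Pick $u\in X$. We have $u\sim m'$, and exchanging the twins $u,m$ of $U$ gives $m\sim m'$. We also have $u\perp m$, and exchanging the twins $u,m'$ of $K'$ gives $m'\perp m$. This is impossible.

2) Let $c_{K'}/W_{K'}=c_U\setminus W_U$. This cell blocks $m$ and has $m'$ free, so $m\ne m'$. Here $Y'=\{v\}$, $X=\{u'\}$ and $m,m'\in J_0\subseteq K\cap U'$. Exchanging the twins $v,m$ of $K$ turns $v\sim m'$ into $m\sim m'$. Exchanging the twins $u',m'$ of $U'$ turns $u'\perp m$ into $m'\perp m$. This is again impossible.

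Finally, let $\tau$ be the number of trees treated in Step 3, and let $\mu$ be the number of mixed pairs. Counting combinations of a ticket and a host gives $2\tau\le2\mu+\delta$. Steps 1 and 2 provide at least $\rho-\tau$ pure pairs. So the number of pairs with nonempty gap is at least $\rho-\tau+\mu\ge\rho-\delta/2$.
\end{proof}

Theorem \ref{main} is not covered by \cite{SW}. Let $2K_2$ be the graph with two disjoint edges. By \cite{Han}, $\hansen(2K_2)$ has $18$ vertices $x$ and $14$ facet normals $y$, and always $x\cdot y=\pm1$. Suppose that in some linear coordinates it were locally anti-blocking, that is, closed under setting coordinates to zero. Then $\sum_i|x_iy_i|=1$ for all such $x,y$, so it would be invariant under sign changes. Neither $18$ nor $14$ is divisible by $4$, so some vertex $x$ and some normal would lie on a coordinate axis, necessarily the same one. Every vertex would then agree with $x$ or $-x$ in that coordinate. Averaging over sign changes of the other coordinates would show that $\pm x$ are the only vertices.

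\subsection{Twisted prisms with few faces.}
By Theorem \ref{main}, the number of faces in excess of Kalai's bound cannot increase when $G$ is replaced by an induced subgraph. This identifies the extremal graphs.

A graph is \emph{threshold} if it can be built by successively adding isolated or dominating nodes. Equivalently, it has no induced $P_4$, $C_4$ or $2K_2$ \cite[Theorem 1.2.4]{MP}. For a threshold graph $T$, let $P_4\ltimes T$ be the disjoint union of the path $P_4$ and $T$, with all edges added between $T$ and the two inner nodes of the path. By \cite[Corollaries 3.4 and 4.10]{FHSZ}, the Hansen polytopes of threshold graphs have $3^d$ nonempty faces, and those of the graphs $P_4\ltimes T$ have $3^d+16$.

\begin{corollary}\label{graphs}
Let $G$ be a graph on $d-1$ nodes with $p$ induced copies of $P_4$ and $r$ induced copies of $C_4$ or $2K_2$. Then
\[
\s(\hansen(G))\ge3^d+16p+24r.
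\]
Moreover, $\s(\hansen(G))=3^d$ if and only if $G$ is threshold, and $\s(\hansen(G))=3^d+16$ if and only if $G=P_4\ltimes T$ for a threshold graph $T$.
\end{corollary}

\begin{proof}
Graphs on at most three nodes are threshold, so they have excess $0$. Hence $\ex(\stab(P_4))=16$. The polytope $\stab(2K_2)$ is a product of two triangles, and the middle section of its twisted prism is a product of two hexagons. So $\s(\hansen(2K_2))=2\cdot7^2+13^2=3^5+24$. Thus $\stab(2K_2)$ and its anti-blocker $\stab(C_4)$ have excess $24$. This gives the inequality and the first equivalence.

Let $\s(\hansen(G))=3^d+16$. Then $p=1$ and $r=0$, so $G$ has no induced $2K_2$, $C_4$ or $C_5$. By \cite{FH} its nodes split into a clique $C$ and a stable set $S$. For such a graph, \cite[Theorem 4.6]{FHSZ} says that $\s(\hansen(G))-3^d=\sum_N2^{|N|}$. The sum runs over the nonempty node sets $N$ in which every node of $C\cap N$ has a neighbor in $S\cap N$, and every node of $S\cap N$ has a nonneighbor in $C\cap N$.

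The induced $P_4$ is such a set, with its inner nodes in $C$ and its ends in $S$, so there is no other. Consequently no further node of $C$ is adjacent to an end, and every further node of $S$ is adjacent to both inner nodes. The further nodes induce a threshold graph $T$, since $p=1$ and $r=0$. So $G=P_4\ltimes T$.
\end{proof}

Passing from graphs to anti-blocking polytopes creates no new minimizers.

\begin{corollary}
An anti-blocking polytope $A$ of dimension $d-1$ has $\s(\tprism(A))=3^d$ if and only if, up to scaling of the coordinates, $A=\stab(G)$ for a threshold graph $G$. In that case $\tprism(A)$ is a Hanner polytope.
\end{corollary}

\begin{proof}
Threshold graphs give Hanner polytopes by \cite[Theorem 3.3]{FHSZ}. For the converse we use induction on $n=|V|$, the case $n\le1$ being trivial. By Theorem \ref{main} all $\ex(A_S)$ vanish. By induction there is a graph $G$ on $V$ such that, for every $S\ne V$, the induced subgraph $G[S]$ is threshold and $A_S=\stab(G[S])$.

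The number $q(A)-4\kappa(V)$ depends only on these proper restrictions. Indeed, the cells with core $V$ account for $4\kappa(V)$ ordered matched pairs. A cell with core $V-v$ is matched with the cell with core $\{v\}$ and with exactly one cell with empty core. For smaller cores, being free or blocked is decided in a proper restriction. Writing $\kappa_G$ for the cell numbers of $\stab(G)$, we get
\[
0=\ex(A)=\ex(\stab(G))+4\big(\kappa(V)-\kappa_G(V)\big).
\]
If $G$ is not threshold, then it is $P_4$, $C_4$ or $2K_2$. These graphs have excess at least $16$ and $\kappa_G(V)\le2$, a contradiction. So $G$ is threshold. Adding an isolated or dominating node multiplies the stable set polytope or its anti-blocker by a segment, so $\kappa_G(V)=1$. Hence $V$ is rigid for $A$.

If $n=2$, then $F_V$ or $F_V^\dm$ is a point by \eqref{dim}. So $A$ or $B$ is the unit square, and we are done. Let $n\ge3$, and let $z$ be an isolated or dominating node of $G$. If $z$ is isolated, then $z\perp u$ for all $u\ne z$. So $e_z$ is a maximal point of $B$ and lies in $F_V^\dm$. Then $x_z=1$ on $F_V$, and $A=A_{V-z}\times[0,1]=\stab(G)$. If $z$ is dominating, then dually $B=B_{V-z}\times[0,1]$, and $A=\conv(A_{V-z}\cup\{e_z\})=\stab(G)$.
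\end{proof}

\end{document}
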